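\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Vm}{V_{min}}
\newcommand{\codim}{\operatorname{codim}}

\title{On the Betti Numbers of Compact Complex-Hyperbolic Manifolds Beyond the Embedded Ball Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the exponent in the DeGeorge--Wallach and Di Cerbo--Stern bounds for the cohomology of compact complex-hyperbolic manifolds, with no arithmetic hypothesis. In complex dimension $n\geq 2$ we prove that $b^1\leq C(\Vol^{1/n}+\Vol\cdot \Vm^{-1+1/(2n)})$, where $\Vm$ is the volume of a ball whose radius is the injectivity radius. The previous bound was $C\,\Vol\cdot\Vm^{-1+1/n}$. In every degree below the middle, we obtain a power saving for cohomology modulo classes supported on divisors, and in particular for holomorphic forms, unless $\Vm=\Vol^{1-o(1)}$. The source of the saving is a new volume estimate: a $d$-dimensional subvariety that moves in a family has volume at least of order $e^{(2d+1)R}$, where $R$ is the injectivity radius. The classical estimate is of order $e^{2dR}$.
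\end{abstract}

\tableofcontents

\section{Introduction}

Let $M=\Gamma\backslash\mathbf{H}^n_{\IC}$ be a compact complex-hyperbolic manifold of complex dimension $n\geq2$, normalized so that $-4\leq\sec\leq-1$. Let $R$ be its injectivity radius, and let $\Vm(M)$ be the volume of a ball of radius $R$. DeGeorge and Wallach \cite{DW} showed how to bound Betti numbers by applying the trace formula to a test function carried by an embedded ball, and Yeung \cite{Yeung} gave effective bounds for holomorphic forms. With a monotonicity formula for harmonic forms, Di Cerbo and Stern \cite{DS} proved that
\begin{equation}\label{DS}
\frac{b^k(M)}{\Vol(M)}\leq d(n,k)\,\Vm(M)^{\frac{k-n}{n}},\qquad k<n.
\end{equation}
This exponent reflects the exact growth rate of harmonic forms in $\mathbf{H}^n_{\IC}$, and they call the resulting limitation the embedded ball barrier.

For congruence subgroups one can do much better, by counting lattice points \cite{SX} or by endoscopy \cite{Marshall, MS} (the latter paper assumes the endoscopic classification for inner forms). These methods need arithmetic input. For an arbitrary lattice, we know of no earlier improvement of the exponent in \eqref{DS} in any degree. In this paper we obtain one from the projective geometry of $M\times M$.

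Two definitions are needed for the statements.

\begin{define}
Set
\[
V_*(M):=\min\Big\{\Vol(M),\ \Vm(M)^{\frac{2n-1}{2n-2}}\Big\}.
\]
The \emph{generic Betti number} $b^k_{gen}(M)$ is the minimum, over all divisors $Z\subset M$, of the rank of the restriction map $H^k(M;\IR)\to H^k(M\setminus Z;\IR)$.
\end{define}

Thus $b^k_{gen}$ counts cohomology modulo classes supported on divisors. We have $b^1_{gen}=b^1$, the difference $b^2-b^2_{gen}$ is the Picard number, and $b^k_{gen}\geq 2h^{k,0}$ for $k\geq1$. In degree one, $\Vm$ can simply be replaced by $V_*$ in \eqref{DS}.

\begin{theorem}\label{A}
There is a constant $C(n)$ such that every compact complex-hyperbolic manifold of dimension $n\geq2$ satisfies
\[
\frac{b^1(M)}{\Vol(M)}\leq C(n)\,V_*(M)^{\frac{1-n}{n}}.
\]
In particular, $b^1(M)\leq C(n)\big(\Vol(M)^{\frac1n}+\Vol(M)\Vm(M)^{-1+\frac1{2n}}\big)$.
\end{theorem}

For surfaces, the exponent $-\frac12$ of \eqref{DS} becomes $-\frac34$, unless $b^1\leq C\,\Vol^{1/2}$. Some term linear in the volume must remain. Indeed, there are complex-hyperbolic surfaces that fiber over curves of genus at least two (Livn\'e's examples, see \cite{DM}), and these have towers of coverings with linear growth of $b^1$.

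Our second result covers all degrees below the middle.

\begin{theorem}\label{B}
There is a constant $C(n)$ such that, for every compact complex-hyperbolic manifold of dimension $n$ and every $1\leq k<n$,
\[
\frac{2h^{k,0}(M)}{\Vol(M)}\leq\frac{b^k_{gen}(M)}{\Vol(M)}\leq C(n)\,\Vm(M)^{\frac{k-n}{n}}\Big(\frac{\Vm(M)}{V_*(M)}\Big)^{\frac1n}.
\]
\end{theorem}

The last factor equals $\max\{(\Vm/\Vol)^{1/n},\Vm^{-1/(2n(n-1))}\}$. So along any sequence with $R\to\infty$ and $\Vol\geq\Vm^{1+\delta}$, we save a power of $\Vm$. In the remaining regime $\Vm=\Vol^{1-o(1)}$, inequality \eqref{DS} already reads $b^k\leq\Vol^{k/n+o(1)}$, which is the bound conjectured by Sarnak and Xue for congruence towers.

In degree two we can also control the classes supported on divisors. By the volume estimate of Hwang and To \cite{HT99}, the quantity
\[
\theta(M):=\Vm(M)^{\frac{1-n}{n}}\min\{\Vol(D):D\subset M\text{ an irreducible divisor}\}
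\]
is bounded below in terms of $n$.

\begin{theorem}\label{C}
For $n\geq3$, every compact complex-hyperbolic manifold of dimension $n$ satisfies
\[
\frac{b^2(M)}{\Vol(M)}\leq C(n)\,\Vm(M)^{\frac{2-n}{n}}\Big[\Big(\frac{\Vm(M)}{V_*(M)}\Big)^{\frac1n}+\theta(M)^{-\frac2{n+1}}\Big].
\]
\end{theorem}

All three theorems rest on the following geometric fact. We say that an irreducible subvariety \emph{moves} if it is not an isolated point of the Chow variety of $M$.

\begin{theorem}\label{D}
If an irreducible subvariety $F\subset M$ of dimension $d\geq1$ moves, then
\[
\Vol(F)\geq\frac{\pi^d}{d!}\binom{2d+2}{d+1}^{-1}(\cosh R-1)^{2d+1}.
\]
\end{theorem}

The estimate of \cite{HT99}, which holds for all subvarieties, is $\frac{\pi^d}{d!}\sinh^{2d}R$. The extra factor $e^R$ raises the Seshadri constant of $K_M$ at a very general point. This lets us construct divisors in $M\times M$ that are more singular along the diagonal than the embedded ball alone would allow. The Hodge--Riemann relations then convert multiplicity along the diagonal into a bound on cohomology.

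Several of the ideas have precedents. Hwang and To studied the positivity of the blown-up diagonal in terms of $R$ \cite{HT12, HT13}. Proposition \ref{nef} is an asymmetric form of their estimate, and the proof of Theorem \ref{D} is modelled on their bound for the gonality of a Riemann surface. The divisors of Section \ref{one} are of the kind introduced by Vojta \cite{Vojta}. Pairing the diagonal with one of its K\"unneth components goes back to the Castelnuovo--Severi inequality. In higher degrees the closest work that we know is the diagonal criterion of Xu \cite[Section 14]{Xu}, who estimates Hodge norms on a modification of a self-product in his study of Calabi--Yau varieties. We differentiate sections as in \cite{EKL} and \cite{Faltings}, and we use Yau's theorem as in the analytic proof of the Khovanskii--Teissier inequalities \cite{Demailly}.

\begin{remark}
One would like to replace $\Vm$ by $V_*$ in \eqref{DS} for every $k<n$. We prove this for $b^1$ and for $b^{n-1}_{gen}$, hence completely for surfaces. For $1<k<n-1$ our saving is smaller. For $k\geq3$ we do not improve \eqref{DS} on classes supported on divisors. We also do not know whether sequences with $R\to\infty$ and $\Vm=\Vol^{1-o(1)}$ exist. Excluding them would amount to improving the exponent in \eqref{DS} for $k=0$.
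\end{remark}

\section{The Geometry of the Diagonal}\label{diagonal}

Throughout, $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line. We omit pull-backs from the notation, and we write cup products and intersection numbers by juxtaposition.

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The form $\alpha=-dd^c\log(1-|z|^2)$ on the unit ball is $\frac1\pi$ times the K\"ahler form. Let $\ell$ be its class on $M$, so that $K_M=(n+1)\ell$. By \cite{AS}, $m_1K_M$ is base point free for $m_1=\binom{n+1}2+2$. Hence
\[
L:=K_M+(n+2)m_1K_M
\]
is very ample \cite[Example 1.8.23]{Laz}. The bundles $\Omega^1_M\otimes L^2$ and $L\otimes K_M^{-1}$ are globally generated, and $T_M=\Omega_M^{n-1}\otimes K_M^{-1}$. Therefore
\begin{equation}\label{gg}
T_M\otimes L^{2n-1}\ \text{ is globally generated.}
\end{equation}
We set $v:=L^n$, which is a fixed multiple of $\Vol(M)$.

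Recall that $\Vm=\frac{\pi^n}{n!}\sinh^{2n}R$. When $R$ is bounded, Theorems \ref{A}, \ref{B} and \ref{C} follow from Gromov's inequality $b^k\leq C\,\Vol$ \cite{BGS}. In proving them we may thus assume that $R\geq R_0$, with $R_0$ large in terms of $n$.

Points of $M\times M$ are written $(y,x)$, the projections are $p_1,p_2$, and a subscript $j$ on a class denotes its pull-back by $p_j$. Let $\widehat Y$ be the blow-up of $M\times M$ along the diagonal $\Delta$. Its exceptional divisor $E$ is the bundle of lines in $T_M$. Set $\zeta:=-E|_E=c_1(\mathcal O_E(1))$. The holomorphic bisectional curvature of $M$ is at most $-2$, so the curvature form of $\mathcal O_E(1)$ is at least $\alpha$. Together with homogeneity of the metric, this gives
\begin{equation}\label{zeta}
\zeta-\ell\ \text{ is nef on }E,\qquad \zeta^jL^{2n-1-j}E\leq Cv\quad(0\leq j\leq 2n-1).
\end{equation}

The injectivity radius enters through the next proposition.

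\begin{proposition}\label{nef}
Let $a,t,s>0$ satisfy $(a+s)(t+s)\leq at\cosh^2R$. Then $a\ell_1+t\ell_2-sE$ is nef on $\widehat Y$.
\end{proposition}

\begin{proof}
By convexity of the nef cone, we may assume equality. Let $r$ be the distance from $y$ to $x$, and put $w=\cosh^{-2}r$ and $w_0=\cosh^{-2}R$. Where $r<R$ we can compute in the unit ball, and there
\[
u:=-\log w=-\log(1-|y|^2)-\log(1-|x|^2)+\log|1-\langle y,x\rangle|^2.
\]
By invariance, take $x=0$ and $y=(\sqrt{1-w},0,\dots,0)$. Unitary coframes at these points are $\xi_j=dx_j$, and $\eta_1=dy_1/w$, $\eta_j=dy_j/\sqrt w$ for $j\geq2$. We find that $\partial u=\sqrt{1-w}\,(\eta_1-\xi_1)$, and that the Levi form of $u$ is
\[
|\eta|^2+|\xi|^2-2\operatorname{Re}\Big(w\,\eta_1\bar\xi_1+\sqrt w\sum_{j\geq2}\eta_j\bar\xi_j\Big).
\]
Let $\varphi$ be a function of $u$ with $d\varphi/du=q(w)/(1-w)$, where $q\geq0$. In the Levi form of $\varphi$, the terms with $j\geq2$ are nonnegative. The terms with $j=1$ add up to
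\[
q\,(|\eta_1|^2+|\xi_1|^2)-wq'\,|\eta_1-\xi_1|^2.
\]
By Cauchy--Schwarz, $a\alpha_1+t\alpha_2+dd^c\varphi\geq0$ wherever
\[
wq'\Big(\frac1{a+q}+\frac1{t+q}\Big)\leq1 .
\]
We obtain equality here by defining $q$ on $[w_0,1]$ through $(a+q)(t+q)=at\,w/w_0$.

Since $q(w_0)=0$, the function $\varphi$ extends by a constant to a $C^{1,1}$ function on $(M\times M)\setminus\Delta$. Since $q(1)=s$, the difference $\varphi-s\log|y-x|^2$ is locally bounded near $\Delta$. Thus $a\alpha_1+t\alpha_2+dd^c\varphi-s[E]$ is a closed positive current on $\widehat Y$ with bounded local potentials, and its class is nef.
\end{proof}

Assume $R\geq R_0$ and put $s_0:=\lfloor\frac12\cosh^2R\rfloor-1$, which is comparable to $\Vm^{1/n}$. We will use the classes
\begin{equation}\label{classes}
A:=L_1+s_0L_2-s_0E,\qquad H:=L_1+L_2,\qquad G:=H-E .
\end{equation}
By the proposition, $\ell_1+s_0\ell_2-s_0E$ and $\ell_1+\ell_2-E$ are nef. Now $L=N\ell$ with $N>1$, and an ample class of $M\times M$ minus a small positive multiple of $E$ is ample. It follows that $A$ is ample, and that $H-tE$ is ample for $0<t\leq1$.

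\section{On the Volume of Moving Subvarieties}

We apply the symmetric case of Proposition \ref{nef} to the variety of pairs of points that lie on a common member of a one-parameter family.

\begin{proof}[Proof of Theorem \ref{D}]
Choose an irreducible curve through $[F]$ in the Chow variety, and let $\Lambda$ be its normalization. The general point of $\Lambda$ corresponds to an irreducible subvariety with the same volume as $F$. Let $T\subset M\times\Lambda$ be the closure of the family of these subvarieties. Then $T$ is irreducible of dimension $d+1$, and $f:T\to M$ is generically finite onto its image. In particular $\ell^{d+1}T>0$.

Let $P$ be the irreducible component of $T\times_\Lambda T$ that dominates $\Lambda$. It has dimension $2d+1$ and contains the diagonal of $T$. We have $\ell_1^j\ell_2^{2d+1-j}P=0$ unless $j$ is $d$ or $d+1$, and in those two cases the number is $(\ell^{d+1}T)(\ell^dF)$. Hence
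\begin{equation}\label{upper}
(\ell_1+\ell_2)^{2d+1}P=\binom{2d+2}{d+1}(\ell^{d+1}T)(\ell^dF).
\end{equation}

Let $\widehat P\to P$ be the blow-up of $(f\times f)^{-1}(\Delta)$. It maps to $\widehat Y$, and $E$ pulls back to an effective Cartier divisor. Consider the open set where $T\to\Lambda$ is smooth and $f$ is an immersion. Over the diagonal of this set, that divisor is the bundle of lines in $T_{T/\Lambda}$. So it has a component $E_0$ with $\zeta^{d-1}\ell^{d+1}E_0=\ell^{d+1}T$.

Put $\lambda=\cosh R-1$. The class $\Phi=\ell_1+\ell_2-\lambda E$ is nef by Proposition \ref{nef}. On $E$ it equals $2\ell+\lambda\zeta$, so $\Phi-\lambda\zeta$ and $\Phi-\lambda\ell$ are both nef there, by \eqref{zeta}. Therefore
\begin{align*}
(\ell_1+\ell_2)^{2d+1}P&\geq\big((\ell_1+\ell_2)^{2d+1}-\Phi^{2d+1}\big)\widehat P
=\lambda\sum_{j=0}^{2d}E\,(\ell_1+\ell_2)^j\Phi^{2d-j}\widehat P\\
&\geq\lambda\,\Phi^{2d}E_0\geq\lambda^{2d+1}\zeta^{d-1}\ell^{d+1}E_0=\lambda^{2d+1}\ell^{d+1}T .
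\end{align*}
Compare with \eqref{upper}, cancel $\ell^{d+1}T$, and use $\Vol(F)=\frac{\pi^d}{d!}\ell^dF$.
\end{proof}

The \emph{Seshadri constant} $\varepsilon(L;x)$ is the largest $\varepsilon$ such that $L-\varepsilon E_x$ is nef on the blow-up of $M$ at $x$, where $E_x$ is the exceptional divisor.

\begin{corollary}\label{seshadri}
If $R\geq R_0$, then $\varepsilon(L;x)\geq\varepsilon:=c\,V_*(M)^{1/n}$ for very general $x\in M$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{EKL}, it is enough to check that $L^dF\geq(d\varepsilon)^d$ for all irreducible subvarieties $F\subseteq M$ of dimension $d\geq1$ that are not contained in a fixed countable union of proper subvarieties. Only countably many subvarieties fail to move, so we may assume that $F=M$ or that $F$ moves. In the first case $(L^dF)^{1/d}=v^{1/n}$. In the second case $d\leq n-1$, and Theorem \ref{D} gives
\[
(L^dF)^{1/d}\geq c\,e^{(2+\frac1{n-1})R}\geq c\,\Vm^{\frac{2n-1}{n(2n-2)}}.\qedhere
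\]
\end{proof}

We keep this value of $\varepsilon$ from now on. Note that $\varepsilon^n\leq v$, and that $\varepsilon$ is large if $R_0$ is.

\section{The First Betti Number}\label{one}

Holomorphic one-forms produce a divisor of high multiplicity at a general point, and the Seshadri constant limits that multiplicity.

\begin{proof}[Proof of Theorem \ref{A}]
Let $q=\frac12b^1(M)$, which we may assume positive. Let $B$ be a smooth curve cut out by $n-1$ very general members of $|L|$. It contains a point $x_0$ with $\varepsilon(L;x_0)\geq\varepsilon$. Choose a basis $h_1,\dots,h_q$ of $H^{1,0}(M)$ with $i\int_Bh_a\wedge\bar h_b=\delta_{ab}$, and on $M\times B$ set
\[
\kappa=i\sum_a\big(p_1^*h_a\wedge p_2^*\bar h_a+p_2^*h_a\wedge p_1^*\bar h_a\big).
\]
Up to sign, $\kappa$ is the tensor dual to the rational alternating form that $B$ defines on $H^1(M;\IQ)$. It is therefore a rational $(1,1)$-class. Let $F$ be the class of $M\times\{pt\}$, and let $\Delta_B\subset M\times B$ be the diagonal copy of $B$. Directly from the definition,
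\[
\kappa\,\Delta_B=2q,\qquad\kappa^2L_1^{n-1}=-2q,\qquad\kappa L_1^n=0,\qquad\kappa F=0,\qquad\kappa^3=0 .
\]
Consequently the $\IQ$-divisor class $D=L_1+\frac{vq}{2n}F-\frac v{2n}\kappa$ satisfies
\[
D^{n+1}=\frac{(n+1)v^2q}{4n}>0,\qquad D\,\Delta_B=v\Big(1-\frac q{2n}\Big).
\]

Since $D$ is ample on the fibers over $B$, the class $D+jF$ is ample for large $j$. Moreover
\[
(D+jF)^{n+1}-(n+1)(D+jF)^n(jF)=D^{n+1}>0 .
\]
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $D$ is big. Take a nonzero section of a line bundle of class $mD$, $m>0$, and let $\nu$ be its order of vanishing along $\Delta_B$. Its leading term is a nonzero section of $\mathrm{Sym}^\nu\Omega^1_M|_B$ twisted by a line bundle of degree $mD\Delta_B$. By \eqref{gg}, $\Omega^1_M$ is a subbundle of a sum of copies of $L^{2n-1}$. Hence
\[
(2n-1)\nu v+mv\Big(1-\frac q{2n}\Big)\geq0 .
\]

Discard the components $M\times\{pt\}$ from the zero divisor of the section, and restrict what remains to $M\times\{x_0\}$. We get an effective divisor numerically equivalent to $mL$, with multiplicity at least $\nu$ at $x_0$. Intersecting its strict transform with $(L-\varepsilon E_{x_0})^{n-1}$ gives $\nu\varepsilon^{n-1}\leq mv$. The last two inequalities yield
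\[
q\leq2n+2n(2n-1)\,v\,\varepsilon^{1-n}\leq Cv\,\varepsilon^{1-n}.\qedhere
\]
\end{proof}

\section{A Hodge--Riemann Inequality Along the Diagonal}\label{HR}

In higher degrees the analogue of $\kappa$ is not a divisor class, and we need a substitute for the preceding argument.

Fix $1\leq k<n$. Let $B\subset M$ be the intersection of $n-k$ general members of $|L|$, and let $Y_0\subset\widehat Y$ be the preimage of $M\times B$. This is the blow-up of $M\times B$ along $\Delta_B$, and it is smooth of dimension $n+k$.

Let $P\subset H^k(M;\IC)$ be a Hodge substructure of dimension $b$ consisting of primitive classes. Choose a basis $h_j$ of $P$, with $h_j$ of type $(a_j,k-a_j)$, such that
\[
\iota_j\int_Mh_j\wedge\bar h_l\wedge L^{n-k}=\delta_{jl},\qquad\iota_j:=i^{2a_j-k}(-1)^{k(k-1)/2}.
\]
The class $\kappa:=\sum_j\iota_j\,p_1^*h_j\wedge p_2^*\bar h_j$ does not depend on the basis, and it is real of type $(k,k)$. On $M\times B$ we have
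\begin{equation}\label{kappa}
\kappa\,\Delta_B=b,\qquad(-1)^k\kappa^2L_1^{n-k}=b,\qquad\kappa L_1^{n-k+1}=0 .
\end{equation}
Since $\Delta_B$ is connected of dimension $k$ and $H^k\Delta_B=2^kv$, the following identities hold in the cohomology of $Y_0$:
\begin{equation}\label{onE}
\kappa E=\beta H^kE,\qquad H^{k+1}E=0,\qquad\text{where }\beta:=\frac b{2^kv}.
\end{equation}

\begin{lemma}\label{hodge}
Let $S$ be a connected projective manifold of dimension $2k$. Let $S\to Y_0$ be a morphism that is generically finite onto an image not contained in $E$. Set
\[
\mu(S):=(-1)^{k-1}H^kE^kS,\qquad\delta(S):=(H^{2k}-G^{2k})S .
\]
If $\kappa H=0$ in $H^{2k+2}(S)$, then for $0<t\leq\frac12$,
\[
(-1)^k\kappa^2S\geq\beta^2t^k\big((k+1)\mu(S)-Ct\,\delta(S)\big).
\]
In particular, $(-1)^k\kappa^2S\geq0$.
\end{lemma}

\begin{proof}
All products are taken on $S$. We correct $\kappa$ to a class that is almost primitive for $\chi:=H-tE$. Put
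\[
\kappa_t:=\kappa+\beta\sum_{j=1}^kH^{k-j}(tE)^j .
\]
By \eqref{onE} and the hypothesis, the product with $\chi$ telescopes:
\begin{equation}\label{almost}
\chi\,\kappa_t=-\beta(tE)^{k+1}.
\end{equation}
The numbers $EH^jG^{2k-1-j}$ are nonnegative and add up to $\delta(S)$. As $E=H-G$, we get $|H^{2k-j}E^j|\leq C\delta(S)$ for $j\geq1$. For $0<j<k$ these numbers vanish by \eqref{onE}. Expanding the square therefore gives
\begin{equation}\label{square}
(-1)^k\kappa_t^2\leq(-1)^k\kappa^2-(k+1)\beta^2t^k\mu(S)+C\beta^2t^{k+1}\delta(S).
\end{equation}
It remains to show that $(-1)^k\kappa_t^2\geq-C\beta^2t^{k+1}\delta(S)$.

Fix a K\"ahler form $\vartheta$ on $S$. For $\tau>0$, let $H_\tau$, $G_\tau$ and $\chi_\tau$ be the K\"ahler classes obtained by adding $\tau[\vartheta]$ to $H$, $G$ and $\chi$. Let $\|\cdot\|$ be the Hodge norm of $\chi_\tau$. It is the least $L^2$-norm of a representative, and it is the same for all K\"ahler metrics in the class $\chi_\tau$. The Hodge--Riemann relations and the Lefschetz decomposition show that a real $(k,k)$-class $a$ satisfies $(-1)^ka^2\geq-C\|\chi_\tau a\|^2$. By \eqref{almost},
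\begin{equation}\label{two}
(-1)^k\kappa_t^2\geq-C\beta^2\|(tE)^{k+1}\|^2-C\|\tau[\vartheta]\kappa_t\|^2 .
\end{equation}
We estimate the two norms with different metrics.

For the second norm, pull back from $Y_0$ a K\"ahler form $\phi_0$ in the class $H-tE$ and a form representing $\kappa_t$, and use the metric $\phi_0+\tau\vartheta$. In this metric the pointwise norms of the representative and of $\tau\vartheta$ are bounded independently of $\tau$. The norm of $\tau\vartheta$ tends to zero wherever $\phi_0>0$, hence almost everywhere. By dominated convergence, $\|\tau[\vartheta]\kappa_t\|\to0$ as $\tau\to0$.

For the first norm, Yau's theorem \cite{Yau} provides K\"ahler forms $\phi\in H_\tau$ and $\psi\in G_\tau$ with $\psi^{2k}=\rho\,\phi^{2k}$, where $\rho=G_\tau^{2k}/H_\tau^{2k}$. Since $E$ is effective, $\rho\leq1$. We use the metric $(1-t)\phi+t\psi$ and the representative $(t(\phi-\psi))^{k+1}$. Let $\lambda_1,\dots,\lambda_{2k}$ be the eigenvalues of $\psi$ with respect to $\phi$, and put
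\[
w_j=1+t(\lambda_j-1),\qquad z=\max_j\frac{|\lambda_j-1|}{\lambda_j+1}.
\]
Then $t|\lambda_j-1|\leq w_j\leq1+\lambda_j$ and $z^{k+1}\leq z^2$. Thus
\begin{align*}
\|(tE)^{k+1}\|^2&\leq C\int_S\sum_{|J|=k+1}\ \prod_{j\in J}\frac{t^2(\lambda_j-1)^2}{w_j}\prod_{j\notin J}w_j\ \phi^{2k}\\
&\leq Ct^{k+1}\int_Sz^2\prod_j\frac{1+\lambda_j}2\ \phi^{2k}.
\end{align*}
On the other hand, $\sqrt\rho\,\prod_j\frac2{1+\lambda_j}=\prod_j\frac{2\sqrt{\lambda_j}}{1+\lambda_j}\leq\sqrt{1-z^2}\leq1-\frac{z^2}2$. So the last integral is at most
\[
2\Big(\frac{H_\tau+G_\tau}2\Big)^{2k}-2\sqrt\rho\,H_\tau^{2k}\leq2\big(H_\tau^{2k}-G_\tau^{2k}\big).
\]
The right side tends to $2\delta(S)$. Letting $\tau\to0$ in \eqref{two} and using \eqref{square}, we obtain the inequality. The last assertion follows by letting $t\to0$.
\end{proof}

We will verify the hypothesis of Lemma \ref{hodge} with the following form of the weak Lefschetz theorem.

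\begin{lemma}\label{weak}
Let $T$ be a projective algebraic set with hyperplane class $\eta$, and let $T'$ be its intersection with $p$ general hyperplanes. If $\gamma\in H^j(T)$, $j>\dim T-p$, and $\gamma\eta^p=0$, then $\gamma|_{T'}=0$.
\end{lemma}

\begin{proof}
Let $p=1$. A general hyperplane is transverse to a Whitney stratification of $T$, so there is an exact Gysin sequence
\[
H^{j+1}(T\setminus T')\to H^j(T')\to H^{j+2}(T).
\]
The second map sends $\gamma|_{T'}$ to $\gamma\eta$. The first group vanishes, because $T\setminus T'$ is affine of dimension less than $j+1$. For $p>1$, apply this case to $\gamma\eta^{p-1}$ and use induction.
\end{proof}

\section{Estimates in All Degrees Below the Middle}

We now construct a variety $S$ with large multiplicity $\mu(S)$. We cut $Y_0$ by $n-k-1$ divisors proportional to the ample class $A$, each of which contributes a factor $s_0$. One further divisor contributes a factor of order $\varepsilon$. That last divisor moves in a linear system with base points, and we must show that they are harmless.

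\subsection{An Auxiliary Linear System}\label{aux}

Let $s$ be an integer with $1\leq s\leq c_0\varepsilon$, where $c_0$ is a small constant depending only on $n$. Let $m$ be a large integer, which may depend on $M$ and $s$. Put $\mathcal L=L^m\boxtimes L^{ms}$, and let $W_0\subset H^0(M\times M,\mathcal L)$ be the space of sections vanishing to order at least $5ms$ along $\Delta$. By \eqref{gg}, the sheaf $\Omega^1_M$ injects into $(L^{2n-1})^{\oplus n}$. Hence
\begin{equation}\label{codim}
\codim W_0\leq\sum_{j<5ms}h^0(\mathrm{Sym}^j\Omega_M^1\otimes L^{m+ms})\leq\binom{5ms+n}{n}h^0(L^{10nms})\leq C(ms)^{2n}v .
\end{equation}

For $i=0,1,2$, let $\Sigma_i$ be the set of common zeros of the derivatives
\[
\partial_y^a\partial_x^{a'}\sigma,\qquad\sigma\in W_0,\quad|a|\leq im,\quad|a'|\leq ims .
\]
These sets are base loci of linear systems. To see this, consider the following operators from $L^j$ to $L^{j+2n}$: multiplication by sections of $L^{2n}$, and
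\[
\sigma\mapsto\tau^{j+1}\xi(\sigma/\tau^j),\qquad\tau\in H^0(L),\quad\xi\in H^0(T_M\otimes L^{2n-1}).
\]
They are holomorphic, and by \eqref{gg} they generate the $\mathcal O_M$-module of differential operators of order at most one. Their $p$-fold composites then generate the operators of order at most $p$. Apply $im$ of them in the first variable and $ims$ of them in the second, in all possible ways, to the sections in $W_0$. The results span a space $W_i\subset H^0(\mathcal L^{1+2ni})$ with base locus $\Sigma_i$.

Finally, put $W:=W_2\cdot H^0(\mathcal L)$ and $m':=(4n+2)m$. The system $W$ has class $m'(L_1+sL_2)$. It embeds the complement of $\Sigma_2$, and its sections vanish to order at least $ms$ along $\Delta$.

\begin{lemma}\label{base}
If $c_0$ is small and $m$ is large, no irreducible subvariety of $\Sigma_1$ of dimension greater than $n$ dominates both factors of $M\times M$. In particular, $W_0\neq0$.
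\end{lemma}

\begin{proof}
By Corollary \ref{seshadri} and \cite[Theorem 5.1.17]{Laz}, for large $m$ the bundle $L^m$ separates jets of order $J=\lfloor m\varepsilon/2\rfloor$ at some point. It then does so on a dense Zariski open set $U_0$.

Suppose that $Q\subset\Sigma_1$ is a subvariety as in the statement. Let $Q^\circ$ be the dense open subset where $Q$ is smooth, both projections are submersions, and $y\in U_0$. Near a point of $Q^\circ$ there are coordinates $(y,x',x'')$ with $Q=\{x''=0\}$. For $\sigma\in W_0$, each $\sigma(y,\cdot)$ vanishes to order greater than $ms$ along $\{x''=0\}$. So $\sigma$ itself vanishes to order greater than $ms$ along $Q^\circ$.

For general $x$, the fiber of $Q^\circ$ over $x$ contains a smooth germ of a curve in $U_0$, say $\{y_2=\dots=y_n=0\}$. Every section in $W_{0,x}:=\{\sigma(\cdot,x):\sigma\in W_0\}$ lies in the ideal $(y_2,\dots,y_n)^{ms+1}$. Count the monomials of degree at most $J$ outside this ideal. We find that the codimension $r$ of $W_{0,x}$ in $H^0(L^m)$ satisfies
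\[
r\geq c\,(J-ms)(ms)^{n-1}.
\]
Choose an $r$-dimensional subspace $W'\subset H^0(L^m)$ that is complementary to $W_{0,x}$ for general $x$. Then $W'\otimes H^0(L^{ms})$ meets $W_0$ only in zero, so $\codim W_0\geq c\,r(ms)^nv$. With \eqref{codim}, this gives $J\leq Cms$, which is false when $c_0$ is small.
\end{proof}

\subsection{The Main Estimate}

For a proper closed algebraic subset $Z\subset M$, define
\[
P_Z:=\{h\in H^k(M;\IC):\ hL^{n-k+1}=0,\ \ (hL^{n-k})|_Z=0\}.
\]
This is a Hodge substructure, being the kernel of a morphism of mixed Hodge structures.

\begin{proposition}\label{main}
Suppose that every component of $\Sigma_2$ of dimension at least $2n-k$ lies in $Z\times M$ or in $M\times Z$. Then
\[
\dim P_Z\leq\frac{Cv}{s\,s_0^{n-k-1}} .
\]
\end{proposition}

\begin{proof}
Choose $B$ general with respect to $Z$ and $\Sigma_2$, and use the notation of Section \ref{HR} with $P=P_Z$. Take an integer $g$ with $gA$ very ample, and put $N_1=g^{n-k-1}$. Let $Y_1\subset Y_0$ be the intersection of $n-k-1$ general members of $|gA|$. By Bertini's theorem, $Y_1$ and $E_1:=E\cap Y_1$ are smooth and connected, of dimensions $2k+1$ and $2k$.

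The components of $\Sigma_2$ of dimension less than $2n-k$ meet $Y_1\setminus E$ in dimension at most $k$, since we have cut by $2n-2k-1$ general members of free systems. So the preimage of $\Sigma_2$ in $Y_1$ lies in $T_1\cup T_2\cup T_3$, where
\[
T_1=Y_1\cap p_1^{-1}(Z),\qquad T_2=Y_1\cap p_2^{-1}(Z),
\]
and $T_3\supset E_1$ is a closed set whose image in $M\times B$ has dimension at most $k$. Let $U$ be the complement of these three sets in $Y_1$.

Choose a resolution $Y\to Y_1$ of the base ideal of $W|_{Y_1}$ that is an isomorphism over $U$, and such that $Y\setminus U=\bigcup F_j$ is a simple normal crossing divisor. Let $S\subset Y$ be a general member of the moving part of $W$. It is smooth and connected of dimension $2k$, and $S\cap U$ is a general hyperplane section of $U$ for the embedding given by $W$.

\medskip
\noindent\emph{Step 1. The class $\gamma:=\kappa H$ vanishes on each of $T_1$, $T_2$, $T_3$.}
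For $h\in P_Z$, Lemma \ref{weak} applied to $M$ and to $Z$ gives $(hL)|_B=0$ and $h|_{Z\cap B}=0$. The first identity shows that $\kappa L_2=0$ on $M\times B$, so $\gamma=\kappa L_1$. The second shows that $\gamma|_{T_2}=0$.

The class $\gamma$ has degree $2k+2$, so it vanishes on every algebraic subset of $M\times B$ of dimension at most $k$. Hence $\gamma|_{T_3}=0$, and $\gamma E=0$ on $Y_0$. It follows that
\[
\gamma A^{n-k-1}=\kappa L_1^{n-k}\quad\text{on }Y_0 .
\]
By the definition of $P_Z$, this class vanishes on $Y_0\cap p_1^{-1}(Z)$, which has dimension at most $n+k-1$. Since $2k+2>(n+k-1)-(n-k-1)$, Lemma \ref{weak} gives $\gamma|_{T_1}=0$.

\medskip
\noindent\emph{Step 2. The class $\gamma$ vanishes on $S$.}
By \eqref{kappa} we have $\gamma L_1A^{n-k-1}=0$ on $Y_0$, so $\gamma L_1=0$ on $Y_1$ by Lemma \ref{weak}. Also $\gamma L_2=0$, and $\gamma|_{F_j}=0$ for all $j$ by Step 1. The class $[S]$ is a linear combination of $L_1$, $L_2$ and the $F_j$. Thus $\gamma[S]=0$ in the cohomology of $Y$.

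Let $\eta\in H^{2k-2}(S)$. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, Section 1.2]{GM}, the restriction $H^{2k-2}(U)\to H^{2k-2}(S\cap U)$ is bijective. It identifies the lowest weight parts, and these are the images of $H^{2k-2}(Y)$ and $H^{2k-2}(S)$ \cite[3.2.17]{Deligne}. So there is $\eta'\in H^{2k-2}(Y)$ such that $\eta-\eta'|_S$ vanishes on $S\cap U$. This difference is a sum of Gysin images of classes on the manifolds $S\cap F_j$ \cite[8.2.8]{Deligne}, where $\gamma$ vanishes. Therefore
\[
\int_S\gamma\,\eta=\int_Y\gamma\,[S]\,\eta'=0 .
\]
By Poincar\'e duality, $\gamma|_S=0$.

\medskip
\noindent\emph{Step 3. The intersection numbers.}
The image of $S$ in $Y_1$ is a divisor of class
\[
m'(L_1+sL_2)-\nu E_1-F,\qquad\nu\geq ms .
\]
Here $F$ is effective, does not contain $E_1$, and is supported in $T_1\cup T_2$, because $\dim(T_3\setminus E_1)<2k$.

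By Step 1, Lemma \ref{hodge} applies to a resolution of each component of $F$. Hence $(-1)^k\kappa^2F\geq0$. Since $\kappa^2E=0$ and $\kappa^2L_2=0$ on $Y_0$, equation \eqref{kappa} yields
\begin{equation}\label{norm}
(-1)^k\kappa^2S\leq m'N_1b .
\end{equation}

On $E$ we have $H=2L$, $G=2L+\zeta$ and $A=(1+s_0)L+s_0\zeta$. On $E\cap Y_0$ we have $L^{k+1}=0$ and $L^k\zeta^{n-1}=v$. The effective cycle $F\cap E_1$ lies over $Z\cap B$, which has dimension less than $k$, so its product with $L^k$ is zero. Thus
\begin{equation}\label{mu}
\mu(S)=2^k\nu\,L^k\zeta^kE_1=2^k\nu N_1s_0^{n-k-1}v .
\end{equation}
Next, $H$ and $G$ are nef, $F\cap E_1$ is effective, and $m'(1+s)\leq C\nu$. With \eqref{zeta} we get
\[
\delta(S)\leq\sum_{j=0}^{2k-1}\big(m'(1+s)L+\nu\zeta\big)H^jG^{2k-1-j}E_1\leq C\nu N_1s_0^{n-k-1}v\leq C\mu(S).
\]

By Step 2 we may apply Lemma \ref{hodge} to $S$. We take $t$ small in terms of $n$, and use \eqref{norm} and \eqref{mu}:
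\[
m'N_1b\ \geq\ c\,\beta^2\mu(S)\ \geq\ c\,\frac{b^2}{v^2}\,ms\,N_1s_0^{n-k-1}v .
\]
Since $m'=(4n+2)m$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $s=\lfloor c_0\varepsilon\rfloor$. Since $2n-k>n$, Lemma \ref{base} provides a divisor $Z$ that satisfies the hypothesis of Proposition \ref{main}. Enlarge $Z$ so that it contains a smooth member of $|L|$. Then $(hL^{n-k})|_Z=0$ implies $hL^{n-k+1}=0$. By the hard Lefschetz theorem, $P_Z$ is isomorphic to
\[
\ker\big(H^{2n-k}(M)\to H^{2n-k}(Z)\big)=\operatorname{Im}\big(H_c^{2n-k}(M\setminus Z)\to H^{2n-k}(M)\big).
\]
By Poincar\'e duality, the dimension of this space is the rank of $H^k(M)\to H^k(M\setminus Z)$. Hence $b^k_{gen}(M)\leq Cv\,s^{-1}s_0^{k+1-n}$. It remains to insert $s\geq cV_*^{1/n}$ and $s_0\geq c\Vm^{1/n}$.
\end{proof}

\section{The Second Betti Number}

When $k=2$, each divisorial component of $Z$ imposes one linear condition in the definition of $P_Z$, and the other components impose none. So we only have to count certain components of the base locus.

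Let $\mathcal Q$ be the set of subvarieties of $M\times M$ of codimension one or two that are components of both $\Sigma_i$ and $\Sigma_{i+1}$, for $i=0$ or $i=1$. A component of $\Sigma_2$ of codimension at most two lies in a component of $\Sigma_1$, which lies in a component of $\Sigma_0$. Two consecutive terms of this chain coincide. Thus every such component of $\Sigma_2$ is contained in a member of $\mathcal Q$.

\begin{lemma}\label{count}
There are arbitrarily large $m$ for which
\[
\sum_{Q\in\mathcal Q}\ \sum_jL_1^jL_2^{\dim Q-j}Q\leq Cs^nv .
\]
\end{lemma}

\begin{proof}
Put $\Theta=L_1+sL_2$, so that $\Theta^{2n}=\binom{2n}ns^nv^2$. By \eqref{codim}, the class $\Theta-5sE$ has volume at least $\Theta^{2n}-Cs^{2n}v$. This is positive, because $s^n\leq c_0^nv$. Let $m\Psi_i$ be the moving part of $W_i$ on a common resolution. The volume of a big class is the limit superior of its normalized moving self-intersection numbers \cite[Theorem 11.4.11]{Laz}. So, after increasing $C$, there are arbitrarily large $m$ with
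\[
\Theta^{2n}-\Psi_0^{2n}\leq Cs^{2n}v .
\]

Fix $i\in\{0,1\}$ and $p\in\{1,2\}$, and put $\lambda=1+2ni$. The space $W_i$ contains the product of $W_0$ with a free system, so $\Psi_i-\Psi_0-(\lambda-1)\Theta$ is effective. The class $\Theta-\Psi_0$ is effective too, and $\Theta$, $\Psi_0$, $\Psi_i$ are nef. Consequently
\[
\big((\lambda\Theta)^p-\Psi_i^p\big)\Theta^{2n-p}\leq\lambda^p\big(\Theta^{2n}-\Psi_0^{2n}\big)\leq Cs^{2n}v .
\]
Intersect $p$ general members of $W_i$. The part of the intersection outside $\Sigma_i$ has $\Theta$-degree $m^p\Psi_i^p\Theta^{2n-p}$. Each codimension $p$ component $Q$ of $\Sigma_i$ is a proper component, of multiplicity $e_Q$ say. All other contributions to the intersection product are nonnegative \cite[Theorem 12.2]{Fulton}. Hence
\begin{equation}\label{bezout}
\sum_Qe_Q\,\Theta^{2n-p}Q\leq Cm^ps^{2n}v .
\end{equation}

Now suppose that $Q$ also lies in $\Sigma_{i+1}$. Let $e=\dim p_1(Q)$ and $f=\dim Q-e$. At a general point $(y,x)$ of $Q$, choose smooth germs $\Pi_1$ at $y$ and $\Pi_2$ at $x$ that are complementary to $p_1(Q)$ and to the fiber $Q_y$, respectively. Then $\Pi_1\times\Pi_2$ is a transverse slice to $Q$. On it, the sections in $W_i$ lie in the ideal $\mathfrak m_y^{m+1}+\mathfrak m_x^{ms+1}$. The multiplicity $e_Q$ is at least the colength of this ideal, so
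\[
e_Q\geq c\,m^{n-e}(ms)^{n-f}=c\,m^ps^{n-f}.
\]
Since $L_1^jQ=0$ for $j>e$, we also have $\Theta^{\dim Q}Q\geq s^f\sum_jL_1^jL_2^{\dim Q-j}Q$. Insert these two inequalities in \eqref{bezout}, and sum over $i$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $d_0$ be the least value of $L^{n-1}D$ over irreducible divisors $D\subset M$. Then $c\,\theta s_0^{n-1}\leq d_0\leq v$, where $\theta=\theta(M)$. Take
\[
s=\Big\lfloor\min\big\{c_0\varepsilon,\ s_0\theta^{\frac2{n+1}}\big\}\Big\rfloor ,
\]
which is at least one for $R_0$ large, and take $m$ as in Lemmas \ref{base} and \ref{count}.

By Lemma \ref{base}, each $Q\in\mathcal Q$ has a projection that is not all of $M$. Choose one for each $Q$, and let $Z$ be their union. The hypothesis of Proposition \ref{main} then holds with $k=2$.

If the chosen projection of $Q$ is a divisor, its general fiber has codimension at most one in $M$. So one of the numbers $L_1^jL_2^{\dim Q-j}Q$ is at least $d_0^2$. By Lemma \ref{count}, the number of divisorial components of $Z$, which is $\dim H^{2n-2}(Z)$, is at most $Cs^nv/d_0^2$. Primitivity imposes one more condition on $H^2(M)$. Proposition \ref{main} therefore gives
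\[
b^2(M)\leq1+\frac{Cs^nv}{\theta^2s_0^{2n-2}}+\frac{Cv}{s\,s_0^{n-3}}\leq Cv\,s_0^{2-n}\Big(\frac{s_0}\varepsilon+\theta^{-\frac2{n+1}}\Big).
\]
Here the term $1$ is absorbed because $s_0$ and $\varepsilon$ are at most $Cv^{1/n}$. Since $s_0/\varepsilon\leq C(\Vm/V_*)^{1/n}$, this is the assertion.
\end{proof}

\end{document}
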